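\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multiplicity in codimension two]{Multiplicity is not an ambient bi-Lipschitz invariant in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The metric form of Zariski's conjecture predicts that a bi-Lipschitz homeomorphism of $\C^n$ preserves the multiplicity of a germ defined by one equation. We prove that the corresponding statement for two equations is false, already for isolated singularities in $\C^5$. It follows that, in every codimension at least two, the multiplicity is an ambient bi-Lipschitz invariant exactly in dimensions at most two.
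\end{abstract}

\maketitle

\section{Introduction}

In 1971 Zariski \cite{Z} asked whether a homeomorphism of $(\C^n,0)$ which takes one hypersurface to another must preserve the multiplicity. A counterexample in $\C^4$ has recently been announced \cite{OAI}. The \emph{metric Zariski conjecture} asserts that the answer is positive for bi-Lipschitz homeomorphisms. Fernandes and Sampaio \cite{FS} formulate the problem in every codimension, as Question AL$(n,d)$: \emph{if a bi-Lipschitz homeomorphism of $(\C^n,0)$ takes a $d$-dimensional complex analytic germ to another one, do the two germs have the same multiplicity?}

Birbrair, Fernandes, L\^e and Sampaio \cite{BFLS,S1} proved that multiplicity one is always preserved. The answer is positive for $d\leq 2$, the case of surfaces being due to Fern\'andez de Bobadilla, Fernandes and Sampaio \cite{BFS}. Sampaio \cite{S2} has just shown that it is positive for $(n,d)=(4,3)$. On the other hand, Birbrair, Fernandes, Sampaio and Verbitsky \cite{BFSV} found three-dimensional cones of different degrees with diffeomorphic links; further examples of equivalent cones are in \cite{FJS,Co}. Such cones are bi-Lipschitz homeomorphic, and the homeomorphism becomes ambient once the ambient space is large enough (see \cite[Section 3]{FS}). This gives no information in small codimension, where links can be knotted. To our knowledge, no example of codimension two was known.

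Our main result is that \emph{the answer is negative whenever $3\leq d\leq n-2$}. Consider the isolated complete intersection singularities
\begin{equation}\label{examples}
\begin{split}
X&=\{z\in\C^5 \ | \ z_5=0,\ \ z_1^4+\dots+z_4^4=0\},\\
Y&=\{z\in\C^5 \ | \ z_1^2+\dots+z_5^2=0,\ \ z_1^3+\dots+z_5^3=0\},
\end{split}
\end{equation}
of multiplicities $4$ and $6$. We show that a semialgebraic bi-Lipschitz homeomorphism of $\C^5$ takes $X$ to $Y$. This follows from a complete ambient classification of the homogeneous isolated complete intersections of dimension three in $\C^5$. The example is not sporadic: for large $M$, a single ambient class of normal isolated singularities in $\C^5$ realizes at least $M^{1-\varepsilon}$ of the multiplicities $1,\dots,M$.

Question AL$(n,d)$ is thereby answered for all pairs except $d=n-1\geq4$. Those pairs are the open cases of the metric Zariski conjecture, and they are not settled here.

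The proof has two ingredients. The first, which we take from \cite{BFSV}, is to recognize links by the classification of simply connected five-manifolds. For \eqref{examples} this is the known fact that all simply connected circle bundles over K3 surfaces are diffeomorphic (see \cite{BG}). The second is the piecewise linear classification of embeddings due to Hudson \cite{Hu} and Vrabec \cite{V}, which extends work of Haefliger and Hirsch \cite{HH}. It leaves a single obstruction modulo two. We compute this obstruction for complete intersections, and we show in general that it takes boundedly many values up to diffeomorphisms of the link.

\section{Five-manifolds in nine-space}

Homology and cohomology have coefficients in $\Z_2$ unless others are indicated, and $I=[0,1]$. In this section $N$ is a closed simply connected smooth five-manifold such that $H_2(N;\Z)$ is free, of rank $r$. We fix a Riemannian metric and a smooth triangulation of $N$.

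\begin{theorem}[Smale \cite{Sm}, Barden \cite{Ba}]\label{barden}
If $N'$ is another such manifold, then every isomorphism $H_2(N;\Z)\to H_2(N';\Z)$ which preserves $w_2$ is induced by a diffeomorphism. In particular, if $w_2(N)=0$, then $N$ is diffeomorphic to the boundary of the boundary connected sum $W_r$ of $r$ copies of $S^2\times D^4$.
\end{theorem}

Let $f_0,f_1\colon N\to\R^9$ be PL embeddings. Extend them to a PL map $G\colon N\times I\to\R^9\times I$ in general position, with $G^{-1}(\R^9\times\{i\})=N\times\{i\}$ for $i=0,1$. The closure $\Sigma(G)\subset N\times I$ of the set of points whose image has a second preimage is a $2$-cycle modulo two. Its class ${\rm Wh}(f_0,f_1)\in H_2(N)$ is the \emph{Whitney invariant}. The next statement is the case $m=5$, $k=1$ of the classification of embeddings of $k$-connected $m$-manifolds in $\R^{2m-k}$, which holds in the PL category for $k\leq m-3$.

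\begin{theorem}[Hudson \cite{Hu}, Vrabec \cite{V}; see also {\cite[Section 2]{Sk}}]\label{vrabec}
The class ${\rm Wh}(f_0,f_1)$ does not depend on $G$. It vanishes if and only if $f_0$ and $f_1$ are related by a compactly supported PL ambient isotopy.
\end{theorem}

We first transfer this theorem to the Lipschitz setting. Let us call two compact subsets of $\R^9$ \emph{equivalent} if one is mapped onto the other by a semialgebraic bi-Lipschitz homeomorphism of $\R^9$ which is the identity outside a compact set.

Let now $f_0,f_1\colon N\to\R^9$ be smooth embeddings, and let $A\subset N$ be a closed three-dimensional submanifold. Every class in $H_3(N)$ is represented by such an $A$, because its Poincar\'e dual is the reduction of the Chern class of a line bundle. There is a smooth homotopy $F=(F_t)$ from $f_0$ to $f_1$ such that $dF_t\colon T_xN\to\R^9$ is injective for all $(x,t)\in A\times I$. Indeed, the non-injective linear maps $\R^5\to\R^9$ have codimension $5$, while $\dim(A\times I)=4$. For small $\rho>0$, the map
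$$T=\{(x,y,t)\in A\times N\times I \ | \ \dist(x,y)\geq\rho\}\longrightarrow\R^9$$
given by $F_t(x)-F_t(y)$ has no zeros on the boundary of the compact nine-manifold $T$. Let $\delta(F,A)\in\Z_2$ be its degree over $0$. It does not depend on the small number $\rho$.

\begin{proposition}\label{invariant}
There is a unique class $\omega(f_0,f_1)\in H_2(N)$ such that $\omega(f_0,f_1)\cdot[A]=\delta(F,A)$ for all $F$ and $A$ as above. It has the following properties:
\begin{enumerate}
\item $\omega(f_0,f_2)=\omega(f_0,f_1)+\omega(f_1,f_2)$;
\item $\omega(f_0u^{-1},f_1u^{-1})=u_*\omega(f_0,f_1)$ for every diffeomorphism $u$ of $N$;
\item if $f_0(N)$ and $f_1(N)$ are semialgebraic and $\omega(f_0,f_1)=0$, then $f_0(N)$ and $f_1(N)$ are equivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider finitely many pairs $(F,A)$, and put $\widehat F(x,t)=(F_t(x),t)$. There is a subdivision of $N\times I$ for which the simplexwise linear interpolations of all the maps $\widehat F$ are arbitrarily $C^1$-close to these maps on every simplex \cite[Section 9]{Mu}. Move the images of the vertices slightly into general position. The vertices of $N\times\{i\}$ are moved inside $\R^9\times\{i\}$, in the same way for all $F$. We obtain PL maps $G$ with common ends $f_0'$ and $f_1'$, such that $G-\widehat F$ has arbitrarily small supremum and Lipschitz constant. In particular, $f_0'$ and $f_1'$ are embeddings.

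Put $B=A\times I$. Since $\widehat F$ is an immersion near $B$, there is a $\rho>0$ such that, for all sufficiently close approximations, $G(p)\neq G(q)$ whenever $p$ is near $B$ and $0<\dist(p,q)\leq\rho$. After a small perturbation, $B$ meets $\Sigma(G)$ transversally, at points where exactly two sheets of $G$ cross transversally. Counting these points, we see that $\Sigma(G)\cdot B$ is the degree over $0$ of $G(p)-G(q)$ on
$$\{(p,q)\in B\times(N\times I) \ | \ \dist(p,q)\geq\rho\}.$$
This degree is unchanged when $G$ is replaced by $\widehat F$. The last coordinate of $\widehat F(x,t)-\widehat F(y,s)$ is $t-s$, so the degree is $\delta(F,A)$. Hence
$$\delta(F,A)={\rm Wh}(f_0',f_1')\cdot[A]$$
for each of our pairs. The finite collection was arbitrary, so $\delta(F,A)$ depends only on $f_0$, $f_1$ and $[A]$, and is linear in $[A]$. By Poincar\'e duality this defines $\omega(f_0,f_1)$. Concatenation of homotopies gives (1), and (2) is immediate from the definition of $\delta$.

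To prove (3), choose the collection so that the classes $[A]$ span $H_3(N)$. Then ${\rm Wh}(f_0',f_1')=0$. A compactly supported PL homeomorphism is semialgebraic and bi-Lipschitz, so $f_0'(N)$ and $f_1'(N)$ are equivalent by Theorem \ref{vrabec}. It remains to show that the polyhedron $P=f_i'(N)$ is equivalent to $K=f_i(N)$ when the approximation is close enough.

Let $\pi$ be the nearest point retraction onto $K$, which is smooth and semialgebraic near $K$. On every simplex, $(\pi-{\rm id})\circ f_i'$ is $C^1$-close to $(\pi-{\rm id})\circ f_i=0$. Moreover, the maps $f_i'$ are uniformly bi-Lipschitz. Thus the restriction of $\pi-{\rm id}$ to $P$ has supremum and Lipschitz constant at most $\eta$, with $\eta$ as small as we wish. Extend each of its coordinates $h$ to $\R^9$ by the semialgebraic formula
$$x\longmapsto\min\Big\{\eta,\ \min_{p\in P}\big(h(p)+\eta|x-p|\big)\Big\},$$
and multiply by a fixed compactly supported semialgebraic Lipschitz function which equals $1$ near $K$. For small $\eta$, the resulting map $\theta$ has Lipschitz constant less than $1/2$. Then ${\rm id}+\theta$ is a semialgebraic bi-Lipschitz homeomorphism of $\R^9$. It maps $P$ into $K$, and it maps $P$ onto $K$ by invariance of domain.
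\end{proof}

For framed embeddings, $\omega$ can be computed from characteristic classes. If $E$ is a vector bundle over $Z$ and $\varphi$ is a stable trivialization of $E$ over a subcomplex $Z_0$, we write $w_j(E,\varphi)\in H^j(Z,Z_0)$, $j\geq1$, for the Stiefel--Whitney classes of the induced stable bundle on $Z/Z_0$. We call a normal framing of $f\colon N\to\R^9$ \emph{unlinked} if $f(N)$ bounds a compact six-manifold in $\R^9$ which is disjoint from the small push-offs of $f(N)$ along the first vector of the framing.

\begin{proposition}\label{framed}
Let $N=\partial W$, where $W=W_r$. Let $f_0,f_1\colon N\to\R^9$ be smooth embeddings with unlinked framings, and let $\varphi_0,\varphi_1$ be the induced stable trivializations of $TN$. If $w_4(TW,\varphi_0)=w_4(TW,\varphi_1)$ in $H^4(W,N)$, then $\omega(f_0,f_1)=0$.
\end{proposition}

\begin{proof}
Let $\kappa\in H^4(N\times I,N\times\partial I)\cong H^3(N)$ be the fourth relative class of $TN$, trivialized by $\varphi_0$ and $\varphi_1$ at the two ends. Viewing $N\times I$ as a collar in $W$, we see that the coboundary $H^3(N)\to H^4(W,N)$ takes $\kappa$ to $w_4(TW,\varphi_1)-w_4(TW,\varphi_0)$. This coboundary is injective because $H^3(W)=0$. Hence $\kappa=0$.

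Let $F$ and $A$ be as above. Let $\nu$ be the bundle of rank four over $B=A\times I$ whose fibre at $(x,t)$ is the orthogonal complement of $dF_t(T_xN)$. It is framed over $\partial B$, and $TN\oplus\nu$ is trivial, compatibly with the framings. Since $B/\partial B$ is a suspension, products of relative classes vanish. Thus the fourth relative class of $\nu$ is $\kappa|_B=0$. Extend the first vectors of the two framings to a section $v$ of $\nu$ transverse to zero. We have shown that $v$ has an even number of zeros.

Fix a small $\rho$, take $0<\varepsilon\ll\rho$, and consider
$$\Psi\colon A\times N\times I\to\R^9,\qquad \Psi(x,y,t)=F_t(x)+\varepsilon v(x,t)-F_t(y).$$
The degree modulo two of $\Psi/|\Psi|$ on $A\times N\times\{i\}$ is the linking number of $f_i(N)$ with the push-off of $f_i(A)$, which is zero. So $\Psi$ has degree zero over $0$. The region $T$ contributes $\delta(F,A)$ to this degree. Outside $T$, the component of $F_t(x)-F_t(y)$ in $dF_t(T_xN)$ has length comparable to $\dist(x,y)$. The zeros of $\Psi$ outside $T$ are therefore the points $(x,x,t)$ with $v(x,t)=0$, and they are nondegenerate. Their number is even, so $\delta(F,A)=0$.
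\end{proof}

Without framings, we still have a bound which does not depend on $r$.

\begin{proposition}\label{five}
For each $r$, the closed simply connected smooth semialgebraic five-manifolds $K\subset\R^9$ with $H_2(K;\Z)\cong\Z^r$ fall into at most five equivalence classes.
\end{proposition}

\begin{proof}
By Theorem \ref{barden}, there is at most one diffeomorphism type with $w_2=0$ and at most one with $w_2\neq0$. Fix one of them, $N$, and a smooth embedding $f\colon N\to\R^9$. By (1) and (2) of Proposition \ref{invariant}, the formula
$$u\cdot c=u_*c+\omega(f,fu^{-1})$$
defines an affine action of ${\rm Diff}(N)$ on $H_2(N)$, and $u\cdot\omega(f,g)=\omega(f,gu^{-1})$ for every embedding $g$. By (3), two embeddings $g,g'$ with semialgebraic images have equivalent images if $\omega(f,g)$ and $\omega(f,g')$ lie in the same orbit.

The number of orbits is the dimension of the space of invariant complex functions on $H_2(N)$. The space of all functions is the direct sum of the lines spanned by the characters. These lines are indexed by $H^2(N)$, and an affine map permutes them according to its linear part. So the number of orbits is at most the number of orbits of ${\rm Diff}(N)$ on $H^2(N)$.

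Since ${\rm GL}_r(\Z)\to{\rm GL}_r(\Z_2)$ is onto, Theorem \ref{barden} shows that ${\rm Diff}(N)$ acts on $H^2(N)$ through the full stabilizer of $w_2$. If $w_2=0$, there are at most two orbits. Otherwise there are at most three, namely $\{0\}$, $\{w_2\}$ and the rest.
\end{proof}

\section{Main results}

\begin{definition}{\rm Two complex cones $X,Y\subset\C^n$ are called \emph{ambient equivalent} if there is a semialgebraic bi-Lipschitz homeomorphism of $\C^n$ which fixes $0$ and maps $X$ onto $Y$.}
\end{definition}

The multiplicity of a cone at $0$ is the degree of its projectivization. Let $X\subset\C^5$ be the cone over a smooth surface $S\subset\PP^4$, and let $K=X\cap S^9$ be its link. After a unitary change of coordinates, $K$ misses a fixed point of $S^9$, and we regard $K$ as a subset of $\R^9$ by stereographic projection from that point. An equivalence of two links gives a semialgebraic bi-Lipschitz homeomorphism $h$ of $S^9$. Then $z\mapsto|z|\,h(z/|z|)$ is an ambient equivalence of the cones.

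Suppose that $S$ is simply connected and that its hyperplane class $H$ takes the value $1$ on some element of $H_2(S;\Z)$. The homotopy and Gysin sequences of the circle bundle $\pi\colon K\to S$ then give
\begin{equation}\label{link}
\pi_1(K)=1,\qquad H_2(K;\Z)\cong\Z^{e(S)-3},\qquad H^2(K)=H^2(S)/\langle H\rangle,
\end{equation}
where $e(S)$ is the Euler number. By the Lefschetz theorem, this applies to a smooth complete intersection of degrees $(a,b)$. Its Euler number is
$$e(a,b)=ab\,(a^2+ab+b^2-5a-5b+10).$$

\begin{theorem}\label{main}
Let $X,Y\subset\C^5$ be the cones over smooth complete intersection surfaces in $\PP^4$, of degrees $(a,b)$ and $(a',b')$. The following are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are ambient equivalent;
\item the germs $(X,0)$ and $(Y,0)$ are homeomorphic;
\item $e(a,b)=e(a',b')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Since $H_3(X,X\setminus\{0\};\Z)\cong H_2(K;\Z)$, formula \eqref{link} shows that (2) implies (3). We prove that (3) implies (1).

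Let $g=(g_1,g_2)\colon\C^5\to\C^2$ be the homogeneous equations of $X$. The restriction of $g$ to $S^9$ is a submersion along $K$, so $dg$ frames the normal bundle of $K$. Let $\varphi$ be the induced stable trivialization of $TK$. In particular $w_2(K)=0$.

Choose a regular value $c$ of $g/|g|\colon S^9\setminus K\to S^3$, different from the value at the centre of the stereographic projection. The union of $K$ and the preimage of $c$ is a compact six-manifold in $\R^9$ bounded by $K$. It misses the push-off of $K$ along the normal field $v$ with $dg(v)=-c$. So the framing becomes unlinked after a constant rotation, which does not change the homotopy class of $\varphi$.

Define $\lambda_X\in H_2(K)$ by
$$\langle\pi^*x,\lambda_X\rangle=(ab+1)\,H\cdot x,\qquad x\in H^2(S).$$
This makes sense by \eqref{link}, because $(ab+1)H\cdot H=(ab+1)ab$ is even. Since $H\neq0$ modulo two, the class $\lambda_X$ is nonzero exactly when $ab$ is even. The main step is the following computation.

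\begin{lemma}\label{wu}
Let $W=W_r$, where $r=e(a,b)-3$. For every identification of $K$ with $\partial W$, the class $w_4(TW,\varphi)\in H^4(W,K)$ is Poincar\'e dual to the image of $\lambda_X$ under the isomorphism $H_2(K)\to H_2(W)$.
\end{lemma}

\begin{proof}[Proof of the Lemma]
The blow-up of $X$ at $0$ is
$$\widetilde X=\big((X\setminus\{0\})\times\C\big)/\C^*,\qquad \mu\cdot(z,\tau)=(\mu z,\mu^{-1}\tau),$$
with the map $(z,\tau)\mapsto\tau z$ to $X$. The preimage $D$ of the closed unit ball is a disc bundle over $S$ with boundary $K$. Let $L$ be the line bundle on $\widetilde X$ of which $\tau$ is a section. The coordinates $z_j$ are sections of $L^{-1}$. The tangent bundle of $\widetilde X$ is the middle homology of the complex
$$\OO\longrightarrow(L^{-1})^{\oplus5}\oplus L\longrightarrow L^{-a}\oplus L^{-b},$$
in which the first map $1\mapsto(z,-\tau)$ is injective and the second map $(\xi,\eta)\mapsto dg_z(\xi)$ is surjective.

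Over $K$ we trivialize $L$ by $\tau$, that is, we use the representatives $(z,1)$ with $z\in K$. This gives a stable trivialization of $TD|_K$. Here the homology of the complex is identified with $T_zX$ by $(\xi,\eta)\mapsto\xi+\eta z$. Replace the first map by $1\mapsto(sz,-1)$ and this identification by $\xi+s\eta z$, and let $s$ go from $1$ to $0$. We see that our trivialization is homotopic to the one defined by the sequence $0\to T_zX\to\C^5\to\C^2\to0$, which is $\varphi$.

The class $U=w_2(L,\tau)\in H^2(D,K)$ is the Thom class of $D$, and it restricts to $H$ on the zero section $S$. We obtain
$$w(TD,\varphi)=\frac{(1+U)^6}{(1+aU)(1+bU)}=(1+U)^k,$$
where $k=4$, $5$ or $6$ according as two, one or none of the numbers $a,b$ are odd.

Now consider the closed simply connected six-manifold $Z=D\cup_KW$. Its tangent bundle is stably pulled back from $Z/K=D/K\vee W/K$. Mapping the relative classes to $H^*(Z)$, we therefore have
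$$w_j(Z)=w_j(TD,\varphi)+w_j(TW,\varphi),\qquad j\geq1.$$
Since $H^2(W,K)\cong H_4(W)=0$, it follows that $w_2(Z)=kU$. The total Wu class of a closed orientable six-manifold is $1+w_2$, so Wu's formula gives $w_4(Z)=w_2(Z)^2$. Hence, in $H^4(Z)$,
$$w_4(TW,\varphi)=\Big(k^2+\binom k2\Big)U^2=(ab+1)\,U^2.$$

Let $x\in H^2(S)=H^2(D)$. Its restriction $\pi^*x$ to $K$ has a unique extension $x_W\in H^2(W)$, and every class in $H^2(W)$ arises in this way. The classes $x$ and $x_W$ are restrictions of a class $\widehat x\in H^2(Z)$, and
$$\langle w_4(TW,\varphi)\,x_W,[W,K]\rangle=(ab+1)\langle U^2\widehat x,[Z]\rangle=(ab+1)\,H\cdot x.$$
This is the assertion.
\end{proof}

Suppose that $e(a,b)=e(a',b')$, and let $K'$ be the link of $Y$. The number $e(a,b)$ has the same parity as $ab$, so $\lambda_X$ and $\lambda_Y$ are both zero or both nonzero. The group ${\rm GL}_r(\Z)$ is transitive on the nonzero vectors of $\Z_2^r$. Hence Theorem \ref{barden} provides a diffeomorphism $u\colon K\to K'$ with $u_*\lambda_X=\lambda_Y$.

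Identify $K$ with $\partial W$. Let $f_0$ be the inclusion of $K$ in $\R^9$, and let $f_1$ be $u$ followed by the inclusion of $K'$. Both embeddings have unlinked framings. By Lemma \ref{wu}, applied to $X$ and to $Y$, these framings give the same class in $H^4(W,K)$. So $\omega(f_0,f_1)=0$ by Proposition \ref{framed}. By Proposition \ref{invariant} the links are equivalent, and thus the cones are ambient equivalent.
\end{proof}

\begin{corollary}\label{answer}
Let $n\geq d+2$. The multiplicity of $d$-dimensional complex analytic germs in $(\C^n,0)$ is invariant under bi-Lipschitz homeomorphisms of $(\C^n,0)$ if and only if $d\leq2$. For $d\geq3$ there are ambient equivalent normal complete intersection cones of multiplicities $4$ and $6$. For $d=3$ they have isolated singularities.
\end{corollary}

\begin{proof}
The invariance for $d\leq2$ is known, see \cite{BFS,FS}. The sets $X$ and $Y$ in \eqref{examples} are cones over smooth complete intersections. This is clear for $X$. If the gradients of the two equations of $Y$ are dependent at $z\neq0$, then all nonzero coordinates of $z$ are equal, and so $z\notin Y$. Since
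$$e(1,4)=24=e(2,3),$$
Theorem \ref{main} gives an ambient equivalence $\Phi$ from $X$ to $Y$. For $3\leq d\leq n-2$, the map $\Phi\times{\rm id}$ of $\C^5\times\C^{n-5}$ takes $X\times\C^{d-3}\times\{0\}$ to $Y\times\C^{d-3}\times\{0\}$. These complete intersections have degrees $4$ and $6$. They are normal, since their singular loci have codimension three.
\end{proof}

If we allow more equations, still in codimension two, we get many multiplicities in one class.

\begin{theorem}\label{many}
Let $\varepsilon>0$. For every sufficiently large $M$, there are at least $M^{1-\varepsilon}$ normal three-dimensional cones in $\C^5$, with isolated singularities, which are all ambient equivalent and whose multiplicities are pairwise distinct and at most $M$.
\end{theorem}

\begin{proof}
Let $a_1,\dots,a_{10}$ and $b_1,\dots,b_9$ be positive integers with $\sum a_i=\sum b_j$ and $b_j>a_i$ for all $i,j$. Let $S\subset\PP^4$ be the locus where a general map $\bigoplus\OO(-b_j)\to\bigoplus\OO(-a_i)$ is not injective. Put $p_k=\sum b_j^k-\sum a_i^k$.

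\begin{lemma}\label{determinantal}
The set $S$ is a smooth surface to which \eqref{link} applies, and the cone over $S$ is normal. Moreover,
$$\deg S=\frac{p_2}2,\qquad e(S)=\frac{p_4}4-\frac{5p_3}3-\frac{p_2^2}8+5p_2.$$
\end{lemma}

\begin{proof}[Proof of the Lemma]
Let $P\to\PP^4$ be the bundle of lines in $\bigoplus\OO(-b_j)$, so that $\dim P=12$. The ten components of our map are general sections of the line bundles $\OO_P(1)\otimes\OO(-a_i)$, which are very ample because $b_j>a_i$. By the theorems of Bertini and Lefschetz, their common zero set $S'$ is a smooth simply connected surface, and $H_2(S';\Z)\to H_2(P;\Z)$ is onto. In particular, $H$ takes the value $1$ on $H_2(S';\Z)$. Matrices of size $10\times9$ with kernel of dimension at least two form a set of codimension $6$, which a general map on $\PP^4$ avoids. Hence $S'$ projects isomorphically onto $S$.

The Hilbert--Burch resolution
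$$0\to\bigoplus\OO(-b_j)\to\bigoplus\OO(-a_i)\to\OO_{\PP^4}\to\OO_S\to0$$
shows that the cone is Cohen--Macaulay. It is smooth outside $0$, hence normal. The resolution also gives
$$24\,\chi(\OO_S(t))=p_2(6t^2+30t+35)-p_3(4t+10)+p_4.$$
Put $m=\deg S$, and let $K_S$ be the canonical class. Comparing with the Riemann--Roch formula, we find
$$m=\frac{p_2}2,\qquad H\cdot K_S=\frac{p_3}3-\frac{5p_2}2,\qquad\chi(\OO_S)=\frac{35p_2-10p_3+p_4}{24}.$$
Noether's formula and the double point formula for surfaces in $\PP^4$ \cite[Appendix A, 4.1.3]{Ha} give
$$2e(S)=12\chi(\OO_S)-m^2+10m+5H\cdot K_S.$$
The stated value of $e(S)$ follows by substitution.
\end{proof}

Let $T$ be a large integer. In what follows, the implied constants depend only on $\varepsilon$. For $x\in\{1,\dots,T\}^{10}$ put $\sigma_k(x)=\sum x_i^k$. By Vinogradov's mean value theorem \cite{BDG}, the number of pairs $(x,y)$ with $\sigma_k(x)=\sigma_k(y)$ for $1\leq k\leq4$ is $O(T^{10+\varepsilon})$. By the Cauchy--Schwarz inequality, $(\sigma_1,\dots,\sigma_4)$ takes $\gg T^{10-\varepsilon}$ values. Since $10\leq\sigma_1\leq10T$, there is a number $\sigma$ such that $(\sigma_2,\sigma_3,\sigma_4)$ takes $\gg T^{9-\varepsilon}$ values on the set where $\sigma_1=\sigma$. For $x$ in this set, take
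$$a_i=9T+x_i,\qquad b_1=\dots=b_8=10T+1,\qquad b_9=10T+\sigma-8.$$
Then $\sum a_i=\sum b_j$ and $b_j>a_i$. The triple $(p_2,p_3,p_4)$ determines $(\sigma_2,\sigma_3,\sigma_4)$, so it also takes $\gg T^{9-\varepsilon}$ values. Note that $p_k=O(T^k)$.

By Lemma \ref{determinantal}, the numbers $\deg S$, $e(S)$ and $p_3$ determine $(p_2,p_3,p_4)$. Hence the pair $(\deg S,e(S))$ takes $\gg T^{6-\varepsilon}$ values. Since $e(S)=O(T^4)$, some Euler number occurs together with $\gg T^{2-\varepsilon}$ different degrees. By \eqref{link} and Proposition \ref{five}, at least one fifth of these degrees are realized in a single ambient equivalence class. All the degrees are $O(T^2)$. Taking for $T$ the integer part of a small fixed multiple of $\sqrt M$, we obtain $\gg M^{1-\varepsilon/2}$ distinct multiplicities, all at most $M$. For large $M$ this number exceeds $M^{1-\varepsilon}$.
\end{proof}

\end{document}
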